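# Distilling Telecom Photon-Memory Entanglement to Within a Constant of the Ultimate Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multimode quantum memories can store photons entangled over many time bins, and a recent dual-resonator experiment reported 5.1 ebits per detected photon. That figure is the entropy of a post-selected histogram. A network can use only the entanglement that survives the removal of accidental coincidences. Here we prove that accidentals can be removed at a cost independent of the number of time bins. For a photon-pair source with true-to-accidental ratio γ and arbitrary loss on both arms, local operations and classical communication distill at least log₂γ − 28/9 ebits per surviving pair. At low brightness and high loss this is within 1.67 ebits of the best rate of any protocol, whereas the deficit of frame-based hashing grows without bound. Frames of 64 modes yield 5.26 fully distilled ebits per pair at γ = 512, for any coupling efficiency. The same method determines the energy-constrained two-way capacity of the thermal-loss channel, for γ ≥ 3, to within a constant per received photon. The results are analytical, and no experiment is reported.

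---

Quantum repeaters built from photon-pair sources and absorptive memories gain their speed from multiplexing [1]. High-dimensional entanglement has been quantified in a rare-earth crystal [2], and storage now extends to thousands of temporal modes [3]. Kolar et al. [4] recently joined a microring source to a matched erbium memory and reported 63 temporal modes, 5.1 ebits per detected photon and a peak rate of 5.6 kebits s⁻¹. They obtained these figures from the Shannon entropy of same-bin coincidences, supported by a Franson visibility with accidentals subtracted. The number of ebits that can actually be extracted was not determined.

The central difficulty is loss on both arms, which lets photons from different pairs coincide. With one lossless arm the optimal rate is now known exactly [5,6]. With two lossy arms, Pirandola has given an upper bound [7]. Barber and Pirandola showed that operations preserving positive partial transpose (PPT) attain it, and left open what local operations and classical communication (LOCC) can achieve [8]. Recent LOCC rates come from qubit and multi-rail encodings [9,10] and from refinements of reverse coherent information [11]. In high dimension, projecting onto smaller subspaces before hashing recovers the leading term of the upper bound [12], but its additive deficit diverges. We know of no earlier LOCC protocol whose deficit per pair stays bounded.

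Here we give such a protocol. Hashing pays to learn the entire error carried by an accidental coincidence, although it suffices to learn that an error occurred. We examine the arrival time one binary digit at a time and discard a frame at its first mismatch. This replaces a penalty of log d per accidental in a d-bin frame by 4/3. We combine it with adaptive framing to cover arbitrary loss. We also give a version that needs no source model and uses only measurable quantities.

## Results

Logarithms are to base 2 unless written ln. We write h for the binary entropy, S for the von Neumann entropy, and E_D for the entanglement distillable by two-way LOCC. We also define

$$
g(t)=(1+t)\log(1+t)-t\log t,\qquad c(t)=g(t)+\tfrac43 t .
$$

We model the source as a sequence of independent two-mode squeezed vacua with N pairs per mode on average. The idler is transmitted with efficiency η_i. The signal is transmitted with efficiency η_s, which includes the link and the memory. Each mode pair is then in a centered Gaussian state ρ with

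$$
n_i=\langle a^\dagger a\rangle=\eta_iN,\qquad n_s=\langle b^\dagger b\rangle=\eta_sN,\qquad \mu=|\langle ab\rangle|^2=\eta_i\eta_sN(N+1). \tag{1}
$$

The ratio of true to accidental coincidences is γ = μ/(n_i n_s) = 1 + 1/N.

Thermal background such as Raman light is covered as well. Any state of this type with μ > n_i n_s can be written as Eq. (1) by setting N = 1/(γ − 1). The resulting efficiencies are at most one by the Cauchy–Schwarz inequality.

The mean number of pairs per mode in which both photons survive is ν = η_iη_sN. Our figure of merit is the distillable photon information efficiency, 𝓔 = E_D(ρ)/ν.

**Theorem 1.** *For all N > 0 and η_i, η_s ∈ (0,1],*

$$
\mathcal E\ \ge\ \log\gamma-\tfrac{28}{9}. \tag{2}
$$

*If γ > 8 and d is a power of two with 2 ≤ d ≤ 2γ/3, frames of at most d modes achieve*

$$
\mathcal E\ \ge\ \log d-c(d/\gamma). \tag{3}
$$

*For N ≤ 1/2, every protocol obeys*

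$$
\mathcal E\ \le\ (N+1)\log\gamma-\big[1-(N+1)^2(\eta_i+\eta_s)\big]\log e . \tag{4}
$$

Equations (2) and (3) are the new statements (Methods). Equation (4) is a simplified form of the bound in Refs. [7,8] (Supplementary Information S1).

Since N log γ ≤ log e, the gap between Eqs. (2) and (4) is less than 10 ebits for all N ≤ 1/2, however large γ is. As N, η_i and η_s tend to zero, the gap tends to 28/9 − log e ≈ 1.67.

The key ingredient is a distillation bound for qudits. Let Φ be the maximally entangled state of two d-level systems.

**Theorem 2.** *Let d = 2^m with m ≥ 1. Every two-qudit state with fidelity F to Φ satisfies*

$$
E_D\ \ge\ F\log d-h(F)-\tfrac43(1-F). \tag{5}
$$

*For isotropic states with F ≥ 1/d, the protocol comes within 2(1 − F) ebits of the Rains upper bound [13],* log d − (1 − F) log(d − 1) − h(F).

Ordinary hashing [14,15] gives Eq. (5) with log(d − 1/d) in place of 4/3. The two-way capacity of a depolarizing channel equals the distillable entanglement of its isotropic Choi state [15]. Theorem 2 therefore fixes that capacity to within two qubits in every dimension 2^m.

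The protocol draws on several earlier ideas. Adaptive breeding with discarding was developed for qubits in Refs. [16,17], and error location was used in Ref. [18]. Stopping at the first mismatch underlies the constant amortized cost of classical equality testing [19]. Nondestructive photon counting was used for purification in Refs. [20,21]. Layered processing and adaptive frames appear in classical time-bin key extraction [22]. Our contribution is to combine them into a distillation protocol with a bounded gap.

We next compare Theorem 1 with the standard approach, which keeps frames holding one photon on each side and hashes them. In the weak-collection limit η_i, η_s → 0, that approach yields at most

$$
(N+1)\,(\log\gamma-\log\ln\gamma) \tag{6}
$$

ebits per pair for γ ≥ 3, whatever the frame size (Supplementary Information S2). Its distance from Eq. (4) thus diverges as γ grows. Table 1 gives finite values.

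**Table 1.** Ebits per surviving pair, evaluated from the closed formulas. The hashing and upper-bound columns are for weak collection. Equation (3) holds for any efficiencies.

| γ | Frame hashing, best d | This work, Eq. (3) | Upper bound, Eq. (4) |
|---|---|---|---|
| 16 | 0.76 | 0.95 (d = 8) | 2.82 |
| 64 | 2.21 | 2.95 (d = 32) | 4.65 |
| 288 | 3.99 | 5.12 (d = 128) | 6.76 |
| 512 | 4.70 | 5.95 (d = 256) | 7.57 |

These bounds apply directly to the dual-resonator architecture. If we identify N with the mean pair number 0.24 of Ref. [4], Eq. (4) allows at most 1.5 distillable ebits per pair under weak collection. With the reported signal coupling, η_s < 0.003, it allows fewer than 3.8 for any idler efficiency. Within this model, the 5.1 bits of histogram entropy cannot all be distilled at that pump power.

At lower pump power the figure can be exceeded with fully distilled ebits. Equation (3) gives 5.12 ebits per pair at γ = 288. With d = 64, one bin more than in Ref. [4], it gives 5.26 at γ = 512.

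Under weak collection, frame hashing needs γ > 700 to reach 5.1 ebits per pair, and no protocol reaches it with γ ≤ 88. The pair rate is proportional to 1/(γ − 1). At this photon information efficiency, our protocol is therefore 2.4 times faster than frame hashing and within a factor of 3.3 of the optimum. By Eq. (6), the speedup grows without bound as the target efficiency increases.

Theorem 1 also bounds a channel capacity. Consider a thermal-loss channel with transmissivity τ that adds b < τ noise photons, used with at most n input photons per mode on average. Sending half of a two-mode squeezed vacuum produces Eq. (1) with

$$
\gamma=\frac{\tau(n+1)}{\tau n+b},\qquad \eta_i=\frac{n(\tau-b)}{\tau n+b},\qquad \eta_s=\tau-b,\qquad \nu=n(\tau-b).
$$

Distillation followed by teleportation achieves Eq. (2). The bound behind Eq. (4) holds for all adaptive channel protocols [7]. The two-way quantum capacity therefore satisfies

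$$
Q_2=n(\tau-b)\left[\log\frac{\tau(n+1)}{\tau n+b}+O(1)\right],
$$

with an absolute constant, throughout γ ≥ 3.

Real devices also have dephasing and a nonuniform pump envelope. To include them, let ϱ be any state of two photons in d time bins. Let Π = Σ_n |nn⟩⟨nn|, and let P = Tr Πϱ > 0 be the probability of a same-bin coincidence. Define

$$
\varrho_0=\Pi\varrho\Pi/P,\qquad p_n=\langle nn|\varrho_0|nn\rangle,\qquad C=H(p)-S(\varrho_0).
$$

The Shannon entropy H(p) is the quantity reported in Ref. [4].

**Theorem 3.** *For every d and every ϱ,*

$$
E_D(\varrho)\ \ge\ P\,C-h(P)-2(1-P). \tag{7}
$$

*If ϱ = Pϱ₀ + (1 − P)ϱ₁ with ϱ₁ separable, then also E_D(ϱ) ≤ PC. The two bounds differ by at most log 5 < 2.33 ebits.*

*For d = 2^m, label the bins 0, …, d − 1 and define, for j = 0, …, m − 1,*

$$
V_j=\frac2P\,\mathrm{Re}\sum_{n:\ \text{bit } j \text{ of } n \text{ is } 0}\langle n,n|\varrho|n+2^j,n+2^j\rangle .
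$$

*Then* $C\ge m-\sum_j h\big((1-V_j)/2\big)$.

Discarding off-diagonal coincidences can thus be done by LOCC at a bounded cost. Each PV_j is the amplitude of a time-resolved Franson fringe at a delay of 2^j bins. The raw timing histogram and six Franson delays suffice to evaluate the bound for 64 bins, with no background subtraction.

## Discussion

We have shown that the distillable entanglement per pair of a source-memory interface equals log γ up to a bounded correction. Once frames of about γ/2 modes are available, further modes can add only a constant. Better coupling raises the number of surviving pairs, but it too changes the yield per pair by only a constant. Large photon information efficiency therefore requires a large true-to-accidental ratio.

Three limitations should be stated.

- **The rates are asymptotic and assume ideal processing.** The protocols need nondestructive photon counting, long-lived storage and collective gates, which the device of Ref. [4] does not provide. Theorem 1 also assumes identical, independent modes.
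- **We do not raise the measured rate of 5.6 kebits s⁻¹.** The gain is in the ebits that are provably extractable per pair. Exceeding 5.1 needs a higher ratio than the value of 60 reported for that source. At γ = 60, Theorem 1 guarantees about 2.8.
- **A constant gap remains.** We do not know whether LOCC can attain the PPT rate of Ref. [8]. Our result shows that, for γ ≥ 3, any advantage of PPT operations is bounded per surviving pair.

## Methods

### Layer-by-layer distillation

We use breeding [14] in the following form. Take M independent qubit pairs, each in a Bell state whose label has distribution q. For any ξ > 0, LOCC can identify all the labels while consuming M[H(q) + ξ] auxiliary ebits. The pairs remain intact, and the error probability vanishes as M → ∞.

**Lemma.** *Let d = 2^m and 0 ≤ ε < d. The state (Φ + εI/d²)/(1 + ε) satisfies*

$$
(1+\varepsilon)E_D\ \ge\ Y_m(\varepsilon):=m-c(\varepsilon)+c(\varepsilon/d^2). \tag{8}
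$$

*Proof.* Regard each qudit pair as m qubit pairs, which we call layers. The state is a mixture of products of Bell states. With weight 1 all m labels are zero. With weight ε they are independent and uniform.

For k = 1, …, m, apply breeding to layer k of all surviving qudit pairs. Each qubit pair in that layer is then a known Bell state and counts as an ebit. Discard the remaining layers of every qudit pair whose label was nonzero.

On entering layer k, the uniform component has weight t = ε/4^{k−1}. The labels of the survivors are independent, with weights (1 + t/4, t/4, t/4, t/4). Write φ(t) = t log t. Ebits gained minus ebits consumed, per unit weight of Φ, equal

$$
(1+t)-\big[\varphi(1+t)-\varphi(1+t/4)-3\varphi(t/4)\big]=1-c(t)+c(t/4).
$$

The equality uses φ(t) = 4φ(t/4) + 2t. Summing over k telescopes to Y_m(ε). The numbers of survivors concentrate by the law of large numbers.

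It remains to supply the auxiliary ebits, and we may assume Y_m > 0. A batch of M copies borrows at most (2m + 1)M ebits and returns more than it borrows. Since ε < d, the fidelity exceeds 1/d, so the state is distillable at some positive rate [23]. We distill the initial loan from O(M) copies and reuse it over K batches. Letting M → ∞ and then K → ∞ makes both the error and the overhead vanish. ∎

*Proof of Theorem 2.* For F ≤ 1/d the right side of Eq. (5) is nonpositive, because F log d ≤ −F log F ≤ h(F).

Otherwise, twirl the state to isotropic form, which preserves F. With δ = ε/d², we have F = (1 + δ)/(1 + ε). Expanding Eq. (8) gives

$$
\frac{Y_m(\varepsilon)}{1+\varepsilon}=\Big(F+\frac{\delta}{1+\varepsilon}\Big)\log d-h(F)-(1-F)\Big[\frac43-\log\frac{d^2}{d^2-1}\Big].
$$

This implies Eq. (5). The Rains bound exceeds this expression by at most (1 − F)[4/3 + log(1 + 1/d)], which is at most 2(1 − F). ∎

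### Photon-number sectors of the source

Set

$$
\bar\eta=1-(1-\eta_i)(1-\eta_s),\qquad Z^{-1}=(1+n_i)(1+n_s)-\mu=1+\bar\eta N .
$$

Choose phases so that ⟨ab⟩ > 0. The Husimi function of ρ is Gaussian with second moments 1 + n_i, 1 + n_s and √μ. Hence, for coherent states |α, β⟩,

$$
e^{|\alpha|^2+|\beta|^2}\langle\alpha,\beta|\rho|\alpha,\beta\rangle=Z\exp\!\big[x|\alpha|^2+y|\beta|^2+z(\alpha\beta+\alpha^*\beta^*)\big],
$$

where

$$
x=\eta_i(1-\eta_s)NZ,\qquad y=\eta_s(1-\eta_i)NZ,\qquad z^2=\nu(N+1)Z^2 .
$$

This function generates the Fock matrix elements of ρ. A frame of D modes is therefore empty on both sides with probability Z^D.

For such a frame, the coefficient of $\alpha_j^*\beta_k^*\alpha_l\beta_r$ is $Z^D(z^2\delta_{jk}\delta_{lr}+xy\,\delta_{jl}\delta_{kr})$. The unnormalized state with exactly one photon on each side is thus

$$
Z^Dz^2D\,\Big(\Phi+\varepsilon_D\frac{I}{D^2}\Big),\qquad \varepsilon_D=\frac{Dxy}{z^2}=(1-\bar\eta)\frac D\gamma . \tag{9}
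$$

In particular ε_D < D, so the Lemma applies.

### Adaptive framing and proof of the achievable rates

Divide the modes into frames of size d = 2^m. Each party counts its total photon number in a frame nondestructively and announces it. If the counts are (1,1), they keep the frame. Otherwise they halve it and repeat on both halves, discarding single modes.

The complete record corresponds to a product of number projectors on the final subframes. Conditioned on it, the kept subframes are independent and have the form of Eq. (9).

A subframe of size 2^k < d is kept exactly when its counts are (1,1) and its sibling is nonempty. Indeed, a nonempty sibling puts at least three photons in every ancestor, so no ancestor is kept. An empty sibling gives the parent the counts (1,1), so the subframe is never reached.

There are 2^{−k} subframes of size 2^k per mode. Applying the Lemma to each size gives

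$$
E_D(\rho)\ge z^2\Big[Z^{d}\,Y_m(\varepsilon_d)+\sum_{k=1}^{m-1}Z^{2^k}\big(1-Z^{2^k}\big)Y_k(\varepsilon_{2^k})\Big].
$$

Because c is nonnegative and increasing, $Y_k(\varepsilon_{2^k})\ge k-c(\varepsilon_d)$. The weights multiplying the Y_k sum to Z², and the weighted sum of k is $\sum_{k=1}^m Z^{2^k}$. Therefore

$$
\mathcal E\ge (N+1)Z\,B,\qquad B=\sum_{k=1}^m Z^{2^k+1}-Z^3c(\varepsilon_d).
$$

Put t = d/γ ≤ 2/3, so that ε_d = (1 − η̄)t. Bernoulli's inequality gives $Z^r\ge1-r\bar\eta N$. Concavity gives $c(\varepsilon_d)\le c(t)-\bar\eta\,t\,c'(t)$. Using also Z ≤ 1,

$$
B\ \ge\ m-c(t)+\bar\eta\,\big[t\,c'(t)-(2d-2+m)N\big].
$$

The bracket is positive. For γ > 8 we have N + 1 < 8/7, and (m − 2)/d ≤ 1/8 for every m. Hence

$$
(2d-2+m)N=\Big(2+\frac{m-2}{d}\Big)(N+1)\,t\le\frac{17}{7}\,t<2.43\,t .
$$

On the other hand,

$$
c'(t)=\log(1+1/t)+\tfrac43\ge\log\tfrac52+\tfrac43>2.65 .
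$$

Thus B ≥ m − c(t). Since (N + 1)Z ≥ 1, Eq. (3) follows whenever its right side is positive. Otherwise it is trivial.

Equation (2) is trivial for γ ≤ 8. For γ > 8, choose the power of two d with 1/3 < t ≤ 2/3. Then

$$
\log d-c(t)=\log\gamma-f(t),\qquad f(t)=(1+t)\log(1+1/t)+\tfrac43t .
$$

The function f is convex, with f(1/3) = 28/9 and f(2/3) < 3.10 < 28/9. So f ≤ 28/9 on this interval, which proves Eq. (2). ∎

### Removing accidentals from an arbitrary state

We now prove Theorem 3. Label the bins by binary strings of length m = ⌈log d⌉, and take M copies of ϱ. For each copy, both parties apply the same public, uniformly random, invertible linear map to the labels.

Let e be the bitwise difference of their labels. It is zero with probability P and is otherwise uniform over nonzero strings. Let K be the position of its first nonzero bit, with K = ∞ if e = 0. Comparison with the weights 2^{−k} in Gibbs' inequality gives

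$$
H(K)\le h(P)+(1-P)\,\mathbb E[K\mid e\ne0]\le h(P)+2(1-P).
$$

In round k, both parties measure and announce the same random parities of the kth bits of the surviving copies. The differences of their announcements are parities of the kth bits of e. By random linear hashing, $M[H(\mathbf 1_{K=k}\mid\mathbf 1_{K\ge k})+\xi]$ parities identify the copies with K = k, with vanishing error. Those copies are discarded.

By the chain rule, each party announces ℓ = M[H(K) + mξ] bits in total. At the end, they measure the discarded copies in the time basis and announce the results. All these measurements are diagonal in the time basis, so the classical failure probability δ_M → 0 applies to the quantum protocol.

To evaluate the output, we compare with a reference process. It first measures every e, then measures the arrival times of the copies with e ≠ 0, and then performs the same parity checks.

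Given the public randomness, let G project onto the difference strings for which every round is decoded correctly. On the support of G, the actual record determines all the strings e, so the two processes act identically. By gentle measurement, their outputs differ in trace norm by at most 4√δ_M. Their coherent informations then differ by o(M) [24].

In the reference process, the T copies with e = 0 are in the state $\varrho_0^{\otimes T}$ up to relabeling, and 𝔼T = MP. Condition on the strings e and on the other copies' arrival times. The parity checks then form a projective measurement on these T copies with at most 2^ℓ outcomes.

A state supported on equal labels has coherent information equal to its label entropy minus its von Neumann entropy. On average, the measurement lowers the label entropy by at most ℓ, and it does not raise the von Neumann entropy [25]. The mean coherent information is therefore at least MPC − ℓ.

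Coherent information is an achievable distillation rate [26]. Dividing by M, and letting M → ∞ and then ξ → 0, proves Eq. (7).

For the upper bound, the time-dephased version of ϱ₀ is separable and lies at relative entropy C from ϱ₀. The relative entropy of entanglement is convex and bounds E_D [13], so E_D ≤ PC. The maximum of h(P) + 2(1 − P) is log 5, at P = 1/5.

Finally, for d = 2^m, identify |nn⟩ with the m-qubit state |n⟩. Then V_j is the expectation of the Pauli operator X_j in ϱ₀. Let H_X be the entropy of the outcomes when all the X_j are measured. The entropic uncertainty relation [27] gives H(p) + H_X ≥ m + S(ϱ₀). Subadditivity gives H_X ≤ Σ_j h((1 − V_j)/2), which completes the proof. ∎

## Data Availability

No data were generated. All numerical values are evaluations of the formulas in this paper or are quoted from Ref. [4].

## Supplementary Information

### S1. Derivation of the Upper Bound

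Entropies in this section are in nats, and φ(t) = t ln t.

The state in Eq. (1) arises by sending half of a two-mode squeezed vacuum of mean n_i through a phase-insensitive Gaussian channel. Its gain and added noise are

$$
\tau=\frac{\eta_s(N+1)}{1+n_i},\qquad v=\frac{n_s(1-\eta_i)}{1+n_i}.
$$

These satisfy 0 ≤ v < τ and v − (τ − 1) = 1 − η_s ≥ 0. The channel is therefore physical and not entanglement breaking.

Put L = 1 + n_i + n_s, and let t be the smaller root of t(L − t) = μ. Define the nonnegative numbers u = n_i − t and w = n_s − t. Theorem 5 of Ref. [8] states that the PPT-distillable entanglement of this state is

$$
\mathcal F=\varphi(t)+\varphi(L-t)-\varphi(n_i)-\varphi(n_s)-g(u)-g(w).
$$

Hence E_D ≤ 𝓕. Theorem 1 of Ref. [7] states that, at positive excess noise, 𝓕 also bounds the channel's two-way capacities at mean input photon number n_i. References [5,6] cover pure loss.

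Using ln t = ln μ − ln(L − t) and L − t = 1 + t + u + w, we obtain

$$
\mathcal F=t\ln\gamma+u\ln\frac u{n_i}+w\ln\frac w{n_s}+(1+u+w)\ln(1+t+u+w)-\varphi(1+u)-\varphi(1+w).
$$

The inequality ln r ≤ r − 1 gives

$$
u\ln\frac u{n_i}\le-t+\frac{t^2}{n_i},\qquad w\ln\frac w{n_s}\le-t+\frac{t^2}{n_s},
$$

$$
(1+u+w)\ln(1+t+u+w)\le\varphi(1+u+w)+t .
$$

Since φ(1) = 0 and φ″ ≤ 1 on [1, ∞), we also have

$$
\varphi(1+u+w)-\varphi(1+u)-\varphi(1+w)\le uw\le n_in_s .
$$

Together these give

$$
\mathcal F\le t(\ln\gamma-1)+t^2\Big(\frac1{n_i}+\frac1{n_s}\Big)+n_in_s .
$$

For N ≤ 1/2 we have γ ≥ 3, so the right side increases with t. Moreover t ≤ μ, because L − t ≥ 1. Substituting t = μ = ν(N + 1) and n_in_s = νN, then converting to bits, gives Eq. (4).

### S2. Yield of Frame Hashing

Under weak collection, Z → 1 and ε_d → ε = d/γ in Eq. (9). The unnormalized state Φ + εI/d² has one eigenvalue 1 + ε/d², and d² − 1 eigenvalues equal to ε/d². Its marginals are uniform. Its coherent information, multiplied by its trace, is therefore

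$$
J=(1-\varepsilon)\log d-g(\varepsilon)+g(\varepsilon/d^2).
$$

Hashing yields (N + 1)J ebits per surviving pair when J is positive. Table 1 lists the maximum over integers d, attained near d = 4, 12, 42 and 70 respectively.

Since g is increasing, J ≤ (1 − ε) log d, which is nonpositive for ε ≥ 1. For ε < 1, put Λ = ln γ. Then

$$
(1-\varepsilon)\ln d=\Lambda+(\ln\varepsilon-\varepsilon\Lambda)-\varepsilon\ln\varepsilon\ \le\ \Lambda-\ln\Lambda-1+e^{-1}\ <\ \Lambda-\ln\Lambda .
$$

Converting to bits proves Eq. (6).
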